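\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{frontmatter}

\title{{\bf ROUGH ACTIVITY CORRELATIONS FROM THE GEOMETRY OF STRATEGY SWITCHING}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giardina, Bouchaud and M\'ezard traced activity correlations in markets to the zero crossings of strategy scores, and predicted a variogram growing as $\sqrt\tau$, that is, a Hurst index $H=1/4$. We show that this exponent is the extreme case of a more general law. We study the Minority Game with several active strategies and an inactive one, where agents multiply their scores by $\kappa<1$ whenever they enter or leave the market. For the stationary state of the interacting game, we prove that the growth of the variogram is fixed by the exit exponents of a random walk from a cone and from its complement, and is always slower than $\sqrt\tau$. With two independent strategies, $H=1/12$ for every $0<\kappa<1$, while $\kappa=0$ gives the logarithm of multifractal models. With two strategies of any correlation up to $1/2$ and $0<\kappa<1$, one has $0.073<H\le 0.125$. No power law is assumed and nothing is tuned to a critical point.
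\end{abstract}
\end{frontmatter}

\section{Introduction}

Volatility and trading activity come in bursts that last from days to years. A convenient measure of this is the {\it variogram}, the mean square change over a lag $\tau$, which grows very slowly. For the log-volatility it is fitted by $\log\tau$ in multifractal models \cite{muzy}, and by $\tau^{2H}$ with $H\approx0.1$ in rough volatility models \cite{GJR}. Most estimates of $H$ lie between $0.05$ and $0.15$ (see the references in \cite{MK}). A microscopic theory should explain where such a small number comes from.

Giardina, Bouchaud and M\'ezard \cite{GBM,QF} proposed a mechanism with no adjustable exponent. An agent trades as long as the score of her active strategy is positive. If this score is a random walk, her periods of activity have a tail $k^{-1/2}$, and renewal theory \cite{GL} gives a variogram proportional to $\sqrt\tau$. The argument treats one active strategy, and agents who are either independent or identical. It was supported by simulations of the Minority Game (MG) with two active strategies, and applied to a richer market in \cite{GB}. The authors regarded the exponent $1/2$ as the universal feature, and noted that the logarithmic fit had no microscopic basis. Later studies of the MG analysed volatility clustering near its phase transition \cite{CM}, finite score memory \cite{CDMP} and the random walk of the scores \cite{GP}.

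Other exponents have been obtained by putting a power law into the model. One can assume heavy-tailed periods of inactivity or heavy-tailed regimes \cite{TWS,Liu,BHS}. One can also use nearly critical Hawkes processes with a power-law kernel \cite{JR,EFR}. The recent theory \cite{MK} relates the exponents of order flow, volume, volatility and impact, but one of them remains an input. See also \cite{Ram} for an order-book model.

In this paper we keep the mechanism of \cite{GBM} and compute what it gives when agents compare several strategies and discount their past scores each time they enter or leave the market. The square root law does not survive any such discount. Its replacement depends on the shape of the region of score space in which an agent is inactive. Our main external tool is the theory of random walks in cones \cite{DW}; see \cite{BMS} for the physics background. Resetting at a boundary \cite{DRR,NPP} and resetting by rescaling \cite{Bir} have been studied for diffusing particles, but we are not aware of the exponents below in that literature.

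\section{A simple model: the Minority Game with discounts at entry and exit}

We use the MG with its original sign payoff \cite{CZ}, exogenous information \cite{Cav} and an inactive strategy \cite{JHHJ}. There are $N$ agents and $P=\lceil\alpha N\rceil$ patterns of information.

\begin{itemize}
\item {\it Strategies.} Each agent has $S\ge2$ active strategies. Their recommendations for pattern $\mu$ form a vector $a_i^\mu\in\{\pm1\}^S$. These vectors are drawn once and for all, independently, from a law $\rho$ that is invariant under $a\to-a$ and gives positive mass to every point. The usual case of independent strategies corresponds to uniform $\rho$.

\item {\it Actions.} The state of agent $i$ is $x_i=(b_i,u_i)$. Here $b_i$ is $1$ if she is active and $0$ otherwise, and $u_i\in\mathbb R^S$ lists her scores. An active agent plays her best strategy, the first one in case of a tie. Let $e(x_i)$ be the corresponding basis vector, with $e(x_i)=0$ if she is inactive. At each step a pattern $\mu(t)$ is drawn uniformly and independently, and
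\[
A(t)=\sum_i e(x_i(t))\cdot a_i^{\mu(t)},\qquad \sigma(t)=\mathrm{sign}\,A(t).
\]
A fair coin decides $\sigma(t)$ if $A(t)=0$.

\item {\it Scores.} Each agent receives the payoffs $\xi_i(t)=-\sigma(t)a_i^{\mu(t)}$. She computes $u'=u_i+\xi_i(t)$, and sets $b'=1$ if $\max_s u'_s>0$ and $b'=0$ otherwise. Her new state is $(b',u')$ if $b'=b_i$, and $(b',\kappa u')$ if $b'\ne b_i$.

\item {\it Memory.} Independently at each step, with probability $1/L$, an agent is instead {\it reset} to the inactive state with zero scores, denoted by $o$. We call $\zeta_i(t)$ the indicator of this event. The integer $L\ge2$ plays the role of the cutoff $s_0$ of \cite{GBM}, and we write $\beta=1-1/L$.
\end{itemize}

The new ingredient is the factor $\kappa$. The value $\kappa=1$ is the usual rule, and $\kappa=0$ means that strategies are judged only on their results since the last entry or exit.

All agents are reset together with positive probability, so for given strategies the game has a unique stationary state. In that state we study the activity $n(t)=\sum_i b_i(t)$ through
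\[
V_N(\tau)=\Eb\big[(n(\tau)-n(0))^2\ \big|\ \mbox{strategies}\big].
\]

Two cones of score space matter:
\[
K_0=\{u:\max_s u_s<0\},\qquad K_1=\{u:\max_s u_s>0\}.
\]
A Brownian motion with the covariance of $\rho$ stays in $K_b$ up to time $k$ with a probability of order $k^{-\theta_b}$. The exponent $\theta_b$ is determined by a Dirichlet eigenvalue on the sphere, decreases strictly when the cone is enlarged, and equals $1/2$ for a half-space. Since $K_0$ lies inside a half-space and $K_1$ contains one,
\[
0<\theta_1<\tfrac12<\theta_0 .
\]

\begin{thm}\label{main}
Fix $\alpha>0$, $S\ge2$, $\rho$ and $0\le\kappa<1$, and put
\begin{equation}\label{gamma}
\gamma=\begin{cases}\theta_0&\mbox{if }\kappa=0,\\ \min(\theta_0,\ \theta_1+\tfrac12)&\mbox{if }0<\kappa<1.\end{cases}
\end{equation}
There are positive constants $c,C,L_0$ with the following property. For each $L\ge L_0$, with a probability over the strategies that tends to one as $N\to\infty$,
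\begin{equation}\label{law}
c\sum_{k=1}^\tau k^{-\gamma}\ \le\ \frac{V_N(\tau)}{N L^{\theta_1-1}}\ \le\ C\sum_{k=1}^\tau k^{-\gamma}\qquad\mbox{for all }1\le\tau\le L .
\end{equation}
In the borderline case $\kappa>0$, $\theta_0=\theta_1+\frac12$, the upper bound carries an extra factor $\log(1+\tau)$.
\end{thm}

When $\gamma<1$, which always holds for $\kappa>0$, the variogram therefore grows as $\tau^{2H}$ with
\[
H=(1-\gamma)/2<1/4 .
\]

For $S=2$, the case simulated in \cite{GBM}, everything is explicit. Let $r\in(-1,1)$ be the correlation between the two strategies. In coordinates where the walk is isotropic, $K_0$ is a wedge of angle $\phi=\arccos(-r)$, and a wedge of angle $\phi$ has exponent $\pi/(2\phi)$ \cite{DW}. Hence
\begin{equation}\label{H}
H=\max\Big\{\frac12-\frac{\pi}{4\phi},\ \ \frac14-\frac{\pi}{4(2\pi-\phi)}\Big\}\qquad(0<\kappa<1).
\end{equation}
The first term increases with $r$ and the second decreases. They cross at $\phi=(2-\sqrt2)\pi$, that is at $r_*\approx0.27$. Some values of $H$ are:
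\[
\begin{array}{c|ccccc}
 & r\to-1 & r=0 & r=r_* & r=1/2 & r\to1\\ \hline
0<\kappa<1\ &1/8&1/12&\ (2-\sqrt2)/8\approx0.073\ &1/8&1/4\\
\kappa=0&\ \mbox{saturation}\ &\mbox{logarithm}&(2-\sqrt2)/8&1/8&1/4
\end{array}
\]

\section{A geometric mechanism}

The two exponents in Eq.~(\ref{gamma}) correspond to two ways of remaining inactive for a long time $k$. An agent may leave the market with all her scores near zero. All of them must then stay negative, which has probability $k^{-\theta_0}$. Or she may leave after being active for a time of order $k$, which has probability $k^{-\theta_1}$. All her scores but one are then of order $-\sqrt k$, so a single score has to stay negative, at a further cost $k^{-1/2}$. The discount prevents her from repeating this second attempt many times, because each failure pulls her geometrically towards the apex of the cone.

We first make this precise for a {\it free} agent, whose payoffs $\xi(t)$ are independent with law $\rho$. In her stationary state, let
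\[
\bar b=\Pb(b(0)=1),\qquad v(\tau)=\Eb\,(b(\tau)-b(0))^2 .
\]
A new {\it spell}, active or inactive, begins whenever $b$ changes or the agent is reset. Let $\nu$ be the probability that an inactive spell begins at a given time.

In this section $c$ and $C$ depend only on $\rho$ and $\kappa$, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{prop}\label{free}
For $1\le\tau\le L$ one has
\[
v(\tau)\asymp L^{\theta_1-1}\sum_{k=1}^\tau k^{-\gamma},
\]
with the same borderline exception as in Theorem \ref{main}. Moreover $\nu\asymp L^{\theta_1-1}$ and $1-\bar b\le CL^{\theta_1-1/2}$. For two independent strategies and $\kappa=0$,
\begin{equation}\label{log}
v(\tau)\sim\frac4\pi\,\nu\log\tau\qquad(\tau\to\infty,\ \tau\le L).
\end{equation}
\end{prop}

\subsection*{The duration of one spell}

Let $X_k$ be the random walk with steps of law $\rho$, started at $0$. Each coordinate $X^s_k$ is a simple random walk. We write $w=(1,\dots,1)$ and $q=\rho(w)$, use the sup norm $|z|$, and order vectors coordinatewise.

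Inactive and active spells begin, respectively, with scores in
\[
Z_0=\{z:-1<\max_s z_s\le0\},\qquad Z_1=\{z:0\le\max_s z_s\le1\}.
\]
Without resets, their durations are
\begin{align*}
T_0^z&=\min\{k\ge1:\max_s(z+X_k)_s>0\},\\
T_1^z&=\min\{k\ge1:\max_s(z+X_k)_s\le0\}.
\end{align*}
Note that $T_0^z$ decreases with $z$, while $T_1^z$ increases.

We use the following result of Denisov and Wachtel \cite[Theorems 1 and 3, Remark 4]{DW}. Take a centred walk with bounded steps and nondegenerate covariance, and a starlike cone with Brownian exponent $\theta$. Start the walk at a point from which it can go arbitrarily deep into the cone without leaving it. Then it stays in the cone for $k$ steps with a probability asymptotic to a positive multiple of $k^{-\theta}$. Conditionally on this, its position divided by $\sqrt k$ converges to a law with positive density on the cone. (Remark 4 removes a smoothness assumption on the cone, and is needed only for $S\ge3$.)

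Now $T_0^0$ is the exit time of $-w+X$ from $K_0$, and $T_1^w$ is the exit time of $w+X$ from $K_1$. The result applies to both, and gives
\begin{equation}\label{DW}
\Pb(T_0^0>k)\asymp k^{-\theta_0},\qquad \Pb(T_1^w>k)\asymp k^{-\theta_1}.
\end{equation}
We need estimates that are uniform in the starting point. Let $E(R)=\{z: z_2,\dots,z_S\le-R\}$.

\begin{lem}\label{tails}
The following hold for $k\ge1$.
\begin{enumerate}
\item[(i)] If $z\in Z_0$, then $\Pb(T_0^z>k)\le Ck^{-1/2}$. If $z\in Z_1$, then $ck^{-1/2}\le\Pb(T_1^z>k)\le Ck^{-\theta_1}$.
\item[(ii)] If $z\in Z_b$ and $R>0$, then $\Pb(|X_{T_b^z}|>R)\le CR^{-2\theta_1}$.
\item[(iii)] If $z\in Z_0$, then $ck^{-\theta_0}\le\Pb(T_0^z>k)\le C(1+|z|)^{2\theta_0-1}k^{-\theta_0}$.
\item[(iv)] There is $B\ge1$ such that $\Pb(T_0^z>k)\ge ck^{-1/2}$ for $z\in Z_0\cap E(B\sqrt k)$.
\item[(v)] Given $R_0,B'>0$, there are $c'>0$ and $k_0$ such that, for $k\ge k_0$ and $z\in Z_1$ with $|z|\le R_0$,
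\[
\Pb\big(k<T_1^z\le3k,\ z+X_{T_1^z}\in E(B'\sqrt k)\big)\ge c'k^{-\theta_1}.
\]
\end{enumerate}
\end{lem}

\begin{pf}
Let $T^{(s)}$ be the first time that $X^s$ is positive. It is classical that $\Pb(T^{(s)}>k)\asymp k^{-1/2}$.

(i) If $z\in Z_0$, some coordinate satisfies $z_s>-1$, and then $T_0^z\le T^{(s)}$. If $z\in Z_1$, some $z_s$ is nonnegative, and the spell lasts as long as $X^s$ stays positive. The last bound follows from $z\le w$ and Eq.~(\ref{DW}).

(ii) We may assume $R\ge1$. Put $m=\lceil R^2\rceil$ and $T=T_b^z$. By (i), $\Pb(T>k)\le Ck^{-\theta_1}$ for both values of $b$. Kolmogorov's inequality for each stopped coordinate gives
\[
\Pb(|X_T|>R)\le\Pb(T>m)+S\,\Eb[T\wedge m]/R^2\le CR^{-2\theta_1}.
\]

(iii) The lower bound follows from $z\le0$ and Eq.~(\ref{DW}). For the upper bound, let $y\ge1$ be an integer. The event $\{T_0^0>y^2,\ X_{y^2}\le-yw\}$ has probability at least $cy^{-2\theta_0}$. This follows from the conditional limit theorem for large $y$, and by taking only steps $-w$ for bounded $y$. The Markov property and monotonicity then give
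\[
\Pb(T_0^0>y^2+k)\ge cy^{-2\theta_0}\,\Pb(T_0^{-yw}>k).
\]
Therefore, for every $x\le0$,
\begin{equation}\label{crude}
\Pb(T_0^x>k)\le C(1+|x|)^{2\theta_0}k^{-\theta_0}.
\end{equation}
Now take $z\in Z_0$ with $z_s>-1$, and put $m=\lceil(1+|z|)^2\rceil$ and $p=2\theta_0>1$. For $k<2m$ the claim follows from (i). For $k\ge2m$, applying Eq.~(\ref{crude}) at time $m$ gives
\[
\Pb(T_0^z>k)\le Ck^{-\theta_0}\,\Eb\big[(\sqrt m+|X_m|)^p;\ T^{(s)}>m\big].
\]
By Burkholder's inequality,
\[
\Eb|X_{T^{(s)}\wedge m}|^p\le C\,\Eb(T^{(s)}\wedge m)^{p/2}\le Cm^{(p-1)/2}.
\]
Also $m^{p/2}\,\Pb(T^{(s)}>m)\le Cm^{(p-1)/2}$. This proves (iii).

(iv) The spell outlasts $k$ if $T^{(1)}>k$ and no other coordinate of $X$ exceeds $B\sqrt k$ up to time $T^{(1)}\wedge k$. By Kolmogorov's inequality this has probability at least
\[
\Pb(T^{(1)}>k)-S\,\Eb[T^{(1)}\wedge k]/(B^2k)\ge(c-C/B^2)k^{-1/2}.
\]
Take $B$ large.

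(v) With a fixed positive probability the first $\lceil R_0\rceil+1$ steps equal $w$. From then on the scores dominate a walk started at $w$, and stay at a bounded distance from it. With probability at least $c'k^{-\theta_1}$, that walk stays in $K_1$ for $k$ steps and ends within $\sqrt k$ of the point $\sqrt k\,(3,-B'-5,\dots,-B'-5)$.

During the next $k$ steps, ask that the first coordinate fall by $5\sqrt k$ while no other coordinate moves by more than $\sqrt k$. By Donsker's theorem, this has a probability bounded below for large $k$. The spell then ends in $E(B'\sqrt k)$, before time $3k$. \qed
\end{pf}

\subsection*{The stationary flow of spells}

Successive spells are not independent when $\kappa>0$, so the renewal formula used in \cite{GBM} is not available. We work instead with the stationary probability $\Lambda_b(dz)$ that a spell of type $b$ begins at time $0$ with scores in $dz$. The measure $\Lambda_0$ has total mass $\nu$, and we call $\nu_1$ the mass of $\Lambda_1$.

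Every active spell is followed by an inactive one. An inactive spell ends after one step, giving an active one, if that step is $w$ and there is no reset. Thus
\begin{equation}\label{nu}
q\nu/2\le\nu_1\le\nu .
\end{equation}
Define
\[
G_b(k)=\int\Lambda_b(dz)\,\Pb(T_b^z>k).
\]
Then $\beta^kG_b(k)$ is the probability that, at time $0$, the agent is in a spell of type $b$ that began at time $-k$.

\begin{lem}\label{flow}
One has $G_1(k)\asymp\nu k^{-\theta_1}$ for all $k\ge1$, and $G_0(k)\asymp\nu k^{-\gamma}$ for $1\le k\le L$. In the borderline case the upper bound on $G_0$ has an extra factor $\log(1+k)$.
\end{lem}

\begin{pf}
For $\kappa=0$ all spells begin at $z=0$, and Lemma \ref{tails} gives the result. Let $\kappa>0$. Summing over the starting time of the previous spell, stationarity gives
\begin{equation}\label{balance}
\Lambda_{1-b}(E)=\int\Lambda_b(dz)\,\Eb\big[\beta^{T_b^z};\ \kappa(z+X_{T_b^z})\in E\big]
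\end{equation}
for every set $E$ not containing $0$.

Let $f(R)=(\Lambda_0+\Lambda_1)(|z|>R)$. If $\kappa|z+X_T|>R$, then either $|z|>R/\sqrt\kappa$ or $|X_T|>(\kappa^{-1}-\kappa^{-1/2})R$. By Eq.~(\ref{balance}) and Lemma \ref{tails}(ii),
\[
f(R)\le f(R/\sqrt\kappa)+C\nu R^{-2\theta_1}.
\]
Since $f(R)\to0$ at infinity, iterating and summing the geometric series gives
\begin{equation}\label{tight}
f(R)\le C\nu R^{-2\theta_1}.
\end{equation}
This is the step that requires $\kappa<1$.

By Eqs.~(\ref{nu}) and (\ref{tight}), there is $R_0$, independent of $L$, with $\Lambda_1(|z|\le R_0)\ge c\nu$. Parts (i) and (v) of Lemma \ref{tails} now give the estimate of $G_1$.

For the upper bound on $G_0$, use (i) when $|z|>\sqrt k$ and (iii) otherwise. Integrating by parts with Eq.~(\ref{tight}),
\[
G_0(k)\le C\nu k^{-\theta_1-1/2}+C\nu k^{-\theta_0}\Big(1+\int_1^{\sqrt k}R^{2\theta_0-2\theta_1-2}\,dR\Big).
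\]
This is at most $C\nu k^{-\gamma}$, with an extra logarithm when $\theta_0=\theta_1+\frac12$.

For the lower bound, (iii) gives $G_0(k)\ge c\nu k^{-\theta_0}$. Next apply Eq.~(\ref{balance}) and (v) with $B'=B/\kappa$. For $k_0\le k\le L$ we have $\beta^{3k}\ge c$, so
\[
\Lambda_0\big(E(B\sqrt k)\big)\ge c\nu k^{-\theta_1}.
\]
By (iv), $G_0(k)\ge c\nu k^{-\theta_1-1/2}$. The values $k<k_0$ are covered by the first lower bound. \qed
\end{pf}

\subsection*{From spells to the variogram}

Many short spells can occur between two observations. The next lemma shows that they do not erase the effect of the first change.

\begin{lem}\label{active}
If a spell begins at time $0$, whatever its type and initial scores, then $\Pb(b(k)=1)\ge c$ for all $k\ge1$.
\end{lem}

\begin{pf}
Let $\pi(m)$ be the probability that an inactive spell begins at time $m$, and put
\[
\Sigma=\sum_{0\le m<k}\pi(m)\,\beta^{k-m}(k-m)^{-1/2}.
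\]
Decomposing according to the start of the current spell, Lemma \ref{tails}(i) gives $\Pb(b(k)=0)\le\pi(k)+C\Sigma$.

An inactive spell begun at $m$ may end at $m+1$ by a step $w$, and be followed by an active spell that covers time $k$. These events are disjoint for different $m$. By the same lemma, $\Pb(b(k)=1)\ge c\Sigma$.

Finally, a step $w$ without reset never begins an inactive spell, so $\pi(k)\le1-q/2$. Adding the probabilities of $b(k)=0$ and $b(k)=1$ gives $q/2\le(1+C/c)\,\Pb(b(k)=1)$. \qed
\end{pf}

\noindent{\bf Proof of Proposition \ref{free}.}
We have $G_0(k)\le C\nu k^{-1/2}$ for all $k\ge1$. The normalisation
\[
\sum_{k\ge0}\beta^k\big(G_0(k)+G_1(k)\big)=1
\]
and Lemma \ref{flow} therefore give $\nu\asymp L^{\theta_1-1}$. It follows that
\[
1-\bar b=\sum_k\beta^kG_0(k)\le C\nu\sqrt L\le CL^{\theta_1-1/2}.
\]

By stationarity, $v(\tau)=2\,\Pb(b(0)=0,\,b(\tau)=1)$. Consider the event that the agent is inactive at time $0$ and her next spell begins at time $k\ge1$. Summing over the start of the current spell, its probability is $\beta^{k-1}G_0(k-1)$. Hence
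\begin{equation}\label{exact}
v(\tau)=2\sum_{k=1}^\tau\beta^{k-1}G_0(k-1)\,p_{k,\tau},
\end{equation}
where $p_{k,\tau}$ is the conditional probability of being active at time $\tau$. By Lemma \ref{active}, $c\le p_{k,\tau}\le1$ for $k<\tau$. Since $\beta^kG_0(k)$ is nonincreasing and $v(1)=2\nu_1$, we obtain
\[
v(\tau)\asymp\sum_{k<\tau}\beta^kG_0(k).
\]
Lemma \ref{flow} gives the claim for $\tau\le L$. The same formula shows that $v(\tau)\asymp v(L)$ for $\tau\ge L$.

It remains to prove Eq.~(\ref{log}). For two independent strategies and $\kappa=0$,
\[
G_0(k)=\nu\,\Pb(T^{(1)}>k)^2\sim 2\nu/(\pi k).
\]
The terms of Eq.~(\ref{exact}) with $k>\tau/2$ contribute $O(\nu)$, and replacing $\beta$ by $1$ also costs $O(\nu)$. So it suffices to show that the probability $\iota_j$ of being inactive $j$ steps after the start of a spell tends to $0$ as $j,L\to\infty$.

First suppress the resets. The starts of inactive spells then form a renewal process with infinite mean, so $\pi(m)\to0$ by the renewal theorem. For $k\ge J$ we have $\Pb(T_0^0>k)\le CJ^{-1/2}k^{-1/2}$. The proof of Lemma \ref{active} shows that $\Sigma\le C$. Therefore
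\[
\iota^\infty_j\le\sum_{j-J<m\le j}\pi(m)+CJ^{-1/2},
\]
where the superscript indicates the absence of resets. Thus $\iota^\infty_j\to0$ for both types of initial spell. With resets, conditioning on the last one gives
\[
\iota_j=\beta^j\iota_j^\infty+L^{-1}\sum_{m<j}\beta^m\iota_m^{\infty,o},
\]
where $\iota^{\infty,o}$ refers to a start at $o$. Both terms tend to $0$. \qed

\section{The interacting game}

In the game the agents are not free. They share the sign $\sigma(t)$, which they produce themselves, and their strategies are quenched. Both effects contribute to the variogram at order $N$. In particular, a recently seen pattern returns with probability of order $1/N$, and can then move a finite fraction of the agents at once. We show that these contributions are nevertheless of second order in $v$. Constants may now also depend on $\alpha$.

\begin{prop}\label{inter}
Fix $\tau$ and $L$, with $L$ large enough that $\bar b\ge1/2$, and write $v=v(\tau)$. With a probability over the strategies tending to one as $N\to\infty$,
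\[
\big|V_N(\tau)/N-v\big|\le Cv^2\log^2(e/v),
\]
where $C$ does not depend on $L$ or $\tau$.
\end{prop}

Since $v\le2(1-\bar b)\le CL^{\theta_1-1/2}$, the relative error is uniformly small for large $L$. For given $L$ there are finitely many lags $\tau\le L$. Theorem \ref{main} therefore follows from Propositions \ref{free} and \ref{inter}. The logarithmic law (\ref{log}) also carries over, with its constant.

\begin{pf}
{\it Step 1: decomposition.} Let $\Phi(x,\xi,\zeta)$ be the update map of one agent, and $\Pi$ the transition operator of a free agent. Because of the resets, the function $\Pi^kb$ has oscillation at most $\beta^k$ and converges uniformly to $\bar b$. Define
\[
d_k(x,\xi,\zeta)=\Pi^kb(\Phi(x,\xi,\zeta))-\Pi^{k+1}b(x)\qquad(k\ge0),
\]
with $d_k=0$ for $k<0$, and put $h_t=d_{\tau-1-t}-d_{-1-t}$. Then $\sum_{t<\tau}\|h_t\|_\infty<\infty$. Along any trajectory, telescoping gives
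\[
F:=b(\tau)-b(0)=\sum_{t<\tau}h_t(x(t),\xi(t),\zeta(t)).
\]
We write $\langle\cdot\rangle$ for stationary averages of a free agent. For such an agent the terms are martingale differences, so $\sum_t\langle h_t^2\rangle=v$. In the game,
\[
n(\tau)-n(0)=\sum_{t<\tau}D_t,\qquad D_t=\sum_ih_t(x_i(t),\xi_i(t),\zeta_i(t)).
\]

Choose an orthonormal basis $\psi_l$, $1\le l<2^S$, of the centred functions in $L^2(\rho)$, each of them even or odd. The average of $h_t$ over $\zeta$ can be written
\[
\bar h_t(x,\xi)=\sum_lc_{t,l}(x)\psi_l(\xi),\qquad |c_{t,l}|\le\|h_t\|_\infty .
\]
The matrices $(\psi_l(a_i^\mu))_{i,\mu}$ have independent, bounded, centred entries. With probability tending to one their operator norms are at most $C\sqrt N$ \cite[Theorem 4.4.5]{Ver}, and we restrict to such strategies.

Let $\F_t$ be generated by the strategies and the history before step $t$. We have $\psi_l(\xi_i(t))=\pm\psi_l(a_i^{\mu(t)})$ with a sign independent of $i$, and the resets are independent. Averaging over $\mu(t)$ therefore gives
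\begin{equation}\label{apriori}
\Eb[D_t^2|\F_t]\le CN\|h_t\|_\infty^2 .
\end{equation}

{\it Step 2: conditional moments.} For a free agent, define $Y_t=e(x(t))\cdot\xi(t)$ and
\[
m_t=-\sqrt{\frac{2}{\pi\bar b}}\,\langle FY_t\rangle,\qquad
R_{l,j,t}=\big\langle F\,\psi_l(\xi(j))\,\psi_l(\xi(t))\big\rangle\quad(j<t).
\]
We claim that for fixed $t$, with errors tending to zero in probability,
\begin{gather}
\Eb[D_t|\F_t]/\sqrt N=m_t+o(1),\label{first}\\
-o(1)\le\frac{\Eb[D_t^2|\F_t]}N-\langle h_t^2\rangle\le\frac{2^S}{\alpha}\sum_l\sum_{j<t}R_{l,j,t}^2+o(1).\label{second}
\end{gather}

Let $M=\lceil2L\log N\rceil$, and call {\it recent} the patterns drawn in the $M$ steps before $t$. With probability tending to one, they are distinct and every agent is reset at least once during these steps. The states $x_i(t)$ are then determined by the resets, by the vectors $a_i^\mu$ for recent $\mu$, and by the word $(\sigma(t-M),\dots,\sigma(t-1))$. There are only $2^M$ words, a power of $N$.

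Condition on the recent patterns. For each {\it fixed} word, run all agents from $o$ through these $M$ steps, using that word as the sequence of signs. Since $\rho$ is symmetric, this produces $N$ independent free agents. They are also independent of the vectors $a_i^\mu$ for non-recent $\mu$.

We shall use $O(M)$ empirical averages of bounded functions of these agents. By Hoeffding's inequality and a union bound, all of them are within $N^{-1/3}$ of their expectations, for all words at once, with probability tending to one. These expectations differ from the stationary ones by $O(\beta^M)$. The estimates thus hold in particular for the word that actually occurs.

Suppose first that $\mu(t)=\mu(j)$ is recent. Then $\psi_l(\xi_i(t))=\pm\psi_l(\xi_i(j))$, with a sign independent of $i$. The martingale property gives $\langle c_{t,l}(x(t))\psi_l(\xi(j))\rangle=R_{l,j,t}$, so
\[
\sum_i\bar h_t(x_i(t),\xi_i(t))=N\sum_l\pm\big(R_{l,j,t}+O(N^{-1/3})\big).
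\]
Each recent pattern has probability $1/P\le1/(\alpha N)$. Together they contribute $O(M/\sqrt N)$ to Eq.~(\ref{first}). Their contribution to $\Eb[D_t^2|\F_t]/N$ is nonnegative, and by the Cauchy--Schwarz inequality it is at most the right side of Eq.~(\ref{second}).

Now take a non-recent pattern and a fixed word, with its states $x_i$. The recommendations $a_i$ are independent with law $\rho$. Put
\[
D^0=\sum_ih_t(x_i,a_i,\zeta_i),\qquad A=\sum_ie(x_i)\cdot a_i .
\]
By symmetry of $\rho$, the payoffs $(-\sigma a_i)_i$ have density $\omega=2\cdot{\bf 1}_{A<0}+{\bf 1}_{A=0}$ with respect to $\rho^{\otimes N}$. The first two moments of $D_t$ are thus $\Eb[\omega D^0]$ and $\Eb[\omega(D^0)^2]$.

The pair $(D^0,A)$ is a sum of independent, bounded, centred vectors. By the empirical estimates, its variances divided by $N$ tend to $\langle h_t^2\rangle$ and $\bar b$. Its covariance divided by $N$ tends to $\langle h_tY_t\rangle=\langle FY_t\rangle$. All moments of $(D^0,A)/\sqrt N$ are bounded, so the central limit theorem gives
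\[
\Eb[\omega D^0]/\sqrt N\to m_t,\qquad \Eb[\omega(D^0)^2]/N\to\langle h_t^2\rangle .
\]
The convergence is uniform over configurations that satisfy the empirical estimates, since it holds along any sequence of them.

For a fixed word, the contributions of the $P-M$ non-recent patterns to each normalised moment are independent and identically distributed. All their moments are bounded uniformly in $N$. By the Marcinkiewicz--Zygmund inequality, their average deviates from its mean by a fixed amount with probability $O(P^{-p/2})$, for every $p$. For large $p$ this allows a union bound over the words. This proves Eqs.~(\ref{first}) and (\ref{second}).

{\it Step 3: summation.} By Eq.~(\ref{apriori}) the normalised conditional moments are bounded. The errors therefore also tend to zero in mean square given the strategies, in probability over the latter. For $j<t$,
\[
\mathrm{Cov}(D_j,D_t)=\mathrm{Cov}\big(D_j,\Eb[D_t|\F_t]\big)=o(N).
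\]
Equation (\ref{apriori}) also controls the tail of $\sum_tD_t/\sqrt N$ in mean square, uniformly in $N$. Since $n(\tau)-n(0)$ has mean zero, we conclude that
\begin{equation}\label{sandwich}
v-\sum_tm_t^2-o(1)\le\frac{V_N(\tau)}N\le v+\frac{2^S}{\alpha}\sum_l\sum_{j<t}R_{l,j,t}^2+o(1),
\end{equation}
where the last sum runs over both $j$ and $t$.

{\it Step 4: the corrections are small.} We follow the proof of the level-$k$ inequalities for Boolean functions \cite[Chapter 9]{OD}. For $p\ge2$, martingale differences $U_t$ satisfy
\[
\Big\|\sum_t U_t\Big\|_p^2\le(p-1)\sum_t\|U_t\|_p^2
\]
(see \cite{Rio}). Take coefficients $\lambda$ whose squares sum to one. Applying this inequality once and twice, respectively, gives
\[
\Big\|\sum_t\lambda_tY_t\Big\|_p\le\sqrt p,\qquad
\Big\|\sum_{j<t}\lambda_{j,t}\,\psi_l(\xi(j))\,\psi_l(\xi(t))\Big\|_p\le Cp .
\]
The variable $F$ takes the values $0$ and $\pm1$, and is nonzero with probability $v$. H\"older's inequality gives $|\langle FQ\rangle|\le v^{1-1/p}\|Q\|_p$ for any $Q$. Choose $p=2+\log(1/v)$, so that $v^{-1/p}\le e$, and optimise over $\lambda$. This yields
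\[
\sum_tm_t^2\le Cv^2\log(e/v),\qquad \sum_l\sum_{j<t}R_{l,j,t}^2\le Cv^2\log^2(e/v).
\]
Inserting these bounds in Eq.~(\ref{sandwich}) completes the proof, since $v>0$ is fixed. \qed
\end{pf}

\section{Comparison with observed exponents}

For two strategies, Eq.~(\ref{H}) gives $0.073<H\le0.125$ for all $-1<r\le1/2$, all $0<\kappa<1$ and all $\alpha>0$. This whole interval lies within the range reported for volatility. The exponent does not depend on the strength of the discount at all. For two independent strategies and complete forgetting, Eq.~(\ref{log}) derives the logarithmic variogram that was only a fit in \cite{GBM}.

The comparison should be made with some care. Our theorem concerns activity, and its transfer to volatility rests, as in \cite{GBM}, on the empirical link between the two. Recent estimates for traded volume itself are larger, between $0.15$ and $0.35$ \cite{MK}. Values up to $1/4$ correspond in the model to strongly correlated strategies. We also expect, without having proved it, that for $\kappa$ close to $1$ the square root law remains visible up to lags of order $(1-\kappa)^{-2}$.

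The result has definite limits. It assumes the sign payoff and exogenous information, and takes $N\to\infty$ at fixed memory $L$. Apart from Eq.~(\ref{log}), it determines the variogram only up to constant factors. For large $L$ most agents are active, and the fluctuations of the activity are of order $\sqrt N$. It thus accounts for the shape of the variogram, but not for its size in real markets.

To summarise, the switching mechanism of Giardina, Bouchaud and M\'ezard produces a whole family of exponents, given by Eq.~(\ref{gamma}), of which the square root is the limiting member. With at least two active strategies, any discount of the scores at entry and exit makes the variogram grow more slowly. This holds in the interacting game with quenched strategies, and for two independent strategies and a partial discount it gives $H=1/12$.

\end{document}
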